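\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Diagonals of $4$-belts and $B$-rigidity]{A short proof of $B$-rigidity of the property to be an almost Pogorelov polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every simple $3$-polytope $P$ has a moment-angle manifold $\ZZ_P$. A theorem of N.Yu.~Erokhovets says that the graded ring $H^*=H^*(\ZZ_P)$ determines whether $P$ is an almost Pogorelov polytope, and whether it is an ideal one. We give a short proof that uses only the standard description of this ring. Each $4$-belt defines a subspace $V\subset H^3$ of codimension two, and a nontrivial belt is detected by the dimension of $(H^3\cdot H^4)/(V\cdot H^4)$. The proof involves neither $5$-belts nor a classification of unions of five faces. Afterwards we also recover Erokhovets's characterization of both families by ranks.
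\end{abstract}

\maketitle

\section*{Introduction}
Let $P$ be a simple $3$-polytope with two-dimensional faces $F_1,\dots,F_m$. Take the product $T^m\times P$, and over each point $p\in P$ factor the torus $T^m$ by the coordinate circles with numbers $i$ such that $p\in F_i$. The result is the {\it moment-angle manifold} $\ZZ_P$, a closed orientable manifold of dimension $m+3$ (see \cite{BP15}).

\begin{definition}
A property of simple $3$-polytopes is {\it $B$-rigid} if it passes from $P$ to $Q$ whenever the graded rings $H^*(\ZZ_P,\mathbb Z)$ and $H^*(\ZZ_Q,\mathbb Z)$ are isomorphic.
\end{definition}

\begin{definition}
A {\it $k$-belt} consists of $k\geqslant 3$ cyclically ordered faces such that consecutive faces share an edge, all other pairs are disjoint, and no vertex lies in three of the faces. A belt formed by all the neighbours of a face {\it surrounds} this face and is called {\it trivial}.
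\end{definition}

A polytope $P\ne\Delta^3$ without $3$-belts is {\it flag}. A flag polytope is {\it Pogorelov} if it has no $4$-belts, and {\it almost Pogorelov} if all its $4$-belts are trivial. The latter family is denoted by $\mathcal{P}_{aPog}$. It contains the cube $I^3$ and the pentagonal prism $M_5\times I$. By \cite{E19}, its other members are exactly the polytopes obtained from right-angled polytopes of finite volume in the Lobachevsky space by cutting off the ideal vertices, and the cuts produce all their quadrangles. An almost Pogorelov polytope is {\it ideal} if each of its vertices lies in exactly one quadrangle, that is, if it comes from an ideal right-angled polytope.

F.~Fan and X.~Wang \cite{FW15} showed that flagness is $B$-rigid. F.~Fan, J.~Ma and X.~Wang \cite{FMW15} proved that a Pogorelov polytope is determined by the ring $H^*(\ZZ_P,\mathbb Z)$; see also \cite{BE17S}. Our subject is the following result of N.Yu.~Erokhovets.

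\begin{theorem}[{\cite[Theorem 3.6 and Corollary 3.8]{E20}}]\label{main}
Let $P$ and $Q$ be simple $3$-polytopes such that the graded rings $H^*(\ZZ_P,\mathbb Z)$ and $H^*(\ZZ_Q,\mathbb Z)$ are isomorphic. If $P$ is almost Pogorelov, then so is $Q$. If $P$ is ideal almost Pogorelov, then so is $Q$.
\end{theorem}

In \cite{E20} it is applied to show that the ring determines the associahedron $As^3$ and the permutohedron $Pe^3$. In \cite{E20b} it is the first step towards the same statement for all ideal almost Pogorelov polytopes.

The proof in \cite{E20}, the only one we know, computes the whole image of the multiplication $H^3\otimes H^4\to H^7$ for both polytopes. To do so it classifies the unions of five faces with nonzero first homology, by following their boundary cycles \cite[Lemma 3.3]{E20}. Then the contribution of $5$-belts has to be removed. This is done either by the theorem that their number is $B$-rigid (\cite{FMW15}, \cite[Proposition 8.24]{BE17S}), or by a further geometric argument \cite[Lemma 4.1]{E20}.

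We avoid both steps by treating one $4$-belt at a time. Let $V\subset H^3$ be spanned by the classes of all pairs of disjoint faces, except for the two pairs of opposite faces of the belt. For a nontrivial belt one sees at once that $\dim (H^3\cdot H^4)/(V\cdot H^4)\geqslant m-4$. For an almost Pogorelov polytope with $m\geqslant 8$ this dimension is $m-5$. The reason is the identity \eqref{move}, which moves an index from one factor of a product to the other and shows that only products supported on the belt and one more face survive in the quotient.

The paper is organized as follows.

In Section \ref{Cohsec} we recall how classes of degrees $3$ and $4$ are multiplied.

In Section \ref{Flagsec} we reprove two elementary facts from \cite{E20} on flag polytopes and their $4$-belts.

In Section \ref{Mainsec} we prove Theorem \ref{main} (Theorem \ref{crit} and Corollary \ref{ideal}).

In Section \ref{Ranksec} we derive the rank equalities in terms of which the result is stated in \cite{E20}, together with $B$-rigidity of the number of $5$-belts. This section is not used in the proof of Theorem \ref{main}.

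\begin{remark}
The idea of recognizing a trivial $k$-belt by adding one face to it, which gives $m-k-1$ classes instead of $m-k$, comes from \cite{FMW15}. Its use for $4$-belts and condition (U) below come from \cite{E20}. The earlier arguments closest to ours are in Sections 4 and 7 of \cite{E20}. There the ring is factored by all pairs that lie in no $4$-belt, the connectedness observation of our Lemma \ref{lower} appears, and individual $4$-belts are recognized (compare \cite[Lemma 7.1]{E20} with Lemma \ref{special}). The ranks in those sections are computed by means of \cite[Lemmas 3.3 and 4.1]{E20}. What we add is the criterion of Theorem \ref{crit} and the direct computation in Lemma \ref{upper}.
\end{remark}

\section{Products in the cohomology ring of a moment-angle manifold}\label{Cohsec}
Let $K$ be the triangulation of the $2$-sphere dual to $\partial P$. It has the vertex set $[m]=\{1,\dots,m\}$, $3m-6$ edges and $2m-4$ triangles. Unless stated otherwise, vertices and edges are those of $K$. For $\omega\subset[m]$ let $K_\omega$ be the full subcomplex on $\omega$. Belts are the sets $\B\subset[m]$ such that $K_\B$ is a circle, and $\B$ surrounds a vertex if $K_\B$ is its link. The two pairs $\{a,c\}$ and $\{b,d\}$ are the {\it diagonals} of a $4$-belt $(a,b,c,d)$.

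We write $H^k=H^k(\ZZ_P,\mathbb Q)$. An isomorphism of integral cohomology rings induces an isomorphism of rational ones. For subspaces $V,W\subset H^*$ we denote by $V\cdot W$ the span of all products. The only result on $H^*$ that we use is the following formula, due to M.~Hochster, I.V.~Baskakov, V.M.~Buchstaber and T.E.~Panov.

\begin{theorem}[{\cite[Proposition 3.2.10 and Theorem 4.5.8]{BP15}}]
We have
$$
H^k=\bigoplus_{\omega\subset[m]}\widetilde H^{k-|\omega|-1}(K_\omega).
$$
The product of the summands indexed by $\sigma$ and $\tau$ is zero if $\sigma\cap\tau\ne\varnothing$. Otherwise it is induced, up to a sign, by the inclusion of $K_{\sigma\sqcup\tau}$ into the join $K_\sigma*K_\tau$.
\end{theorem}

Let us spell this out in the case we need. The space $\widetilde H^0(K_\sigma)$ is spanned by the classes of the indicator functions of the connected components of $K_\sigma$, and the sum of these classes is zero. Let $C$ and $D$ be components of $K_\sigma$ and $K_\tau$, where $\sigma\cap\tau=\varnothing$. Up to a sign, the product of their classes is represented by the cocycle on $K_{\sigma\sqcup\tau}$ equal to $1$ on the edges directed from $C$ to $D$, and to $0$ on the edges that do not join $C$ and $D$.

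If $i$ is an {\it isolated} vertex of $K_\sigma$, denote its class by $[i]_\sigma$. Then for disjoint $\sigma$ and $\tau$
\begin{equation}\label{prod}
[i]_\sigma\cdot[j]_\tau=
\begin{cases}
\pm[ij]_{\sigma\sqcup\tau},&\text{if $i$ and $j$ are adjacent},\\
0,&\text{otherwise},
\end{cases}
\end{equation}
where $[ij]_\omega\in H^1(K_\omega)$ is the class of the cocycle equal to $1$ on the edge $ij$ and to $0$ on all other edges. If this edge lies on a belt contained in $\omega$, then $[ij]_\omega\ne0$, since its value on the belt is $\pm1$.

Let $N_2(P)$ be the set of pairs of nonadjacent vertices. For each $\sigma=\{a,c\}\in N_2(P)$ fix an order of its elements and put $\widetilde\sigma=[a]_\sigma=-[c]_\sigma$. We obtain the following description.
\begin{itemize}
\item The classes $\widetilde\sigma$, $\sigma\in N_2(P)$, form a basis of $H^3$.
\item The classes $[t]_\tau$ with $|\tau|=3$ span $H^4$. Indeed, at most one component of $K_\tau$ is not a single vertex.
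\item By \eqref{prod}, $\widetilde\sigma\cdot\widetilde\tau\ne0$ exactly when $\sigma$ and $\tau$ are the two diagonals of a $4$-belt $\B$. Then the product is $\pm\widetilde\B$, where $\widetilde\B$ denotes an integral generator of $H^1(K_\B)$. So the classes of $4$-belts form a basis of $H^3\cdot H^3$.
\end{itemize}

\section{Flag polytopes and diagonals of $4$-belts}\label{Flagsec}
\begin{proposition}[{\cite[Proposition 2.2]{E20}}]\label{flag}
The Betti numbers of $\ZZ_P$ determine $m$ and determine whether $P$ is flag.
\end{proposition}
\begin{proof}
The top nonzero degree is $m+3$, and $P=\Delta^3$ exactly when $m=4$. For $|\tau|=3$ the number $\dim\widetilde H^0(K_\tau)-\dim H^1(K_\tau)$ equals $2$ minus the number of edges plus the number of triangles of $K_\tau$. Summing over $\tau$ we get
$$
\dim H^4-\#\{\text{$3$-belts}\}=2\binom m3-(m-2)(3m-6)+(2m-4).\qedhere
$$
\end{proof}

We will use three standard remarks on a flag polytope.
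\begin{enumerate}
\item[(F1)] Any three pairwise adjacent vertices span a triangle. Hence the link of each vertex is a belt, and a vertex adjacent to all vertices of a belt is surrounded by it.
\item[(F2)] If a $k$-belt surrounds two vertices, then their stars form a sphere, which must be all of $K$. Thus $P$ is the $k$-gonal prism.
\item[(F3)] A belt has no chords, so there is a vertex on each side of it. A vertex that is alone on its side is surrounded by the belt. Hence a nontrivial $4$-belt can exist only for $m\geqslant8$.
\end{enumerate}

\begin{definition}
A polytope satisfies {\it condition} (U) if no pair of vertices is a diagonal of two different $4$-belts. Equivalently, among the common neighbours of any two nonadjacent vertices there is at most one nonadjacent pair.
\end{definition}

\begin{lemma}[{see the proof of \cite[Theorem 3.6]{E20}}]\label{U}
Every polytope in $\mathcal{P}_{aPog}\setminus\{I^3,M_5\times I\}$ satisfies {\rm (U)}.
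\end{lemma}
\begin{proof}
Let $\nu$ be the set of common neighbours of nonadjacent vertices $a$ and $c$. If $b,d\in\nu$ are nonadjacent, then $(a,b,c,d)$ is a $4$-belt. The vertex it surrounds lies in $\nu$ and is adjacent to $b$ and $d$. So any two vertices of $K_\nu$ are at distance at most $2$ in $K_\nu$. By (F1), $K_\nu$ is a subcomplex of a circle, the link of $a$. If it is the whole circle, then its length is $4$ or $5$, and $P$ is $I^3$ or $M_5\times I$ by (F1) and (F2). Otherwise it is empty or a path with at most three vertices, and contains at most one nonadjacent pair.
\end{proof}

\section{$B$-rigidity of the property to be an almost Pogorelov polytope}\label{Mainsec}
The next definition refers only to the graded ring $H^*$.

\begin{definition}
A subspace $V\subset H^3$ is {\it special} if it has codimension $2$ and $V\cdot H^3\ne H^3\cdot H^3$. For such a subspace put
$$
\delta(V)=\dim\,(H^3\cdot H^4)/(V\cdot H^4).
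$$
\end{definition}

For a $4$-belt $\B$ let $V_\B\subset H^3$ be spanned by all the classes $\widetilde\sigma$ such that $\sigma$ is not a diagonal of $\B$.

\begin{lemma}\label{special}
Each subspace $V_\B$ is special. If $P$ satisfies {\rm (U)}, there are no other special subspaces.
\end{lemma}
\begin{proof}
The first claim holds because $\widetilde\B\notin V_\B\cdot H^3$. Let $V$ be special. Choose a $4$-belt $\B$ with $\widetilde\B\notin V\cdot H^3$, and let $\alpha$, $\beta$ be its diagonals. For $x=\sum\lambda_\sigma\widetilde\sigma\in V$ condition (U) gives $x\cdot\widetilde\beta=\pm\lambda_\alpha\widetilde\B$. Hence $\lambda_\alpha=0$, and similarly $\lambda_\beta=0$. Thus $V\subset V_\B$, and the two spaces have the same dimension.
\end{proof}

Let $E(\B)$ be the set of vertices outside a $4$-belt $\B$ that are nonadjacent to at least one vertex of $\B$. For a flag polytope $P\ne I^3$, (F1) and (F2) give
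\begin{equation}\label{E}
|E(\B)|=
\begin{cases}
m-5,&\text{if $\B$ is trivial},\\
m-4,&\text{if $\B$ is nontrivial}.
\end{cases}
\end{equation}
Each of the spaces $H^3\cdot H^4$ and $V_\B\cdot H^4$ is the direct sum of its intersections with the summands $H^1(K_\omega)$, $|\omega|=5$. We call these intersections the {\it $\omega$-parts}.

\begin{lemma}\label{lower}
Let $\B$ be a $4$-belt of a simple $3$-polytope, $e\notin\B$, and $\omega=\B\cup\{e\}$. Then the $\omega$-part of $V_\B\cdot H^4$ is zero. If $e\in E(\B)$, then the $\omega$-part of $H^3\cdot H^4$ is nonzero. In particular, $\delta(V_\B)\geqslant|E(\B)|$.
\end{lemma}
\begin{proof}
A nonadjacent pair $\sigma\subset\omega$ that is not a diagonal of $\B$ contains $e$. Then $\omega\setminus\sigma$ consists of three vertices of $\B$, so $K_{\omega\setminus\sigma}$ is connected and $\widetilde H^0(K_{\omega\setminus\sigma})=0$. This proves the first claim. If $\B=(a,b,c,d)$ and $e$ is not adjacent to $d$, then $[c]_{\{a,c\}}\cdot[d]_{\{b,d,e\}}=\pm[cd]_\omega\ne0$.
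\end{proof}

\begin{lemma}\label{upper}
Let $\B=(a,b,c,d)$ be a $4$-belt of a flag polytope satisfying {\rm (U)}. Then
\begin{enumerate}
\item for $e\in E(\B)$ the set $\omega=\B\cup\{e\}$ contains no belts other than $\B$, and $\dim H^1(K_\omega)=1$;
\item $\delta(V_\B)=|E(\B)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Say $e$ is not adjacent to $d$. By (U) it is not a common neighbour of $a$ and $c$. So its neighbours in $\B$ lie in one edge. Then either $e$ is isolated in $K_\omega$, or $K_\omega$ collapses onto $K_\B$, and no belt in $\omega$ passes through $e$.

(2) The space $H^3\cdot H^4$ is spanned by the products $\widetilde\sigma\cdot[t]_{\{t,r,s\}}$. Take one that does not lie in $V_\B\cdot H^4$. Then $\sigma$ is a diagonal of $\B$, say $\{a,c\}$. The product is nonzero, so the vertices $a,c,t,r,s$ are distinct, and $t$ is a common neighbour of $a$ and $c$ by \eqref{prod}. As $t$ is adjacent to neither $r$ nor $s$, condition (U) shows that $r$ and $s$ are not both common neighbours of $a$ and $c$. Up to renaming, $s$ is not adjacent to $c$. Now \eqref{prod} allows us to move $s$ to the other factor:
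\begin{equation}\label{move}
[c]_{\{a,c\}}\cdot[t]_{\{t,r,s\}}=\pm[ct]_{\{a,c,t,r,s\}}=\pm[t]_{\{t,r\}}\cdot[c]_{\{a,c,s\}}.
\end{equation}
Since this class is not in $V_\B\cdot H^4$, the pair $\{t,r\}$ is also a diagonal of $\B$. Hence $\{t,r\}=\{b,d\}$, $s\in E(\B)$, and the product lies in $H^1(K_{\B\cup\{s\}})$. By (1) we get $\delta(V_\B)\leqslant|E(\B)|$. Lemma \ref{lower} gives the opposite inequality.
\end{proof}

\begin{theorem}\label{crit}
A flag simple $3$-polytope $P$ is almost Pogorelov if and only if either $m\leqslant7$, or $\delta(V)\leqslant m-5$ for every special subspace $V\subset H^3$. Consequently, being almost Pogorelov is a $B$-rigid property.
\end{theorem}
\begin{proof}
Suppose that $P$ has a nontrivial $4$-belt $\B$. Then $m\geqslant8$ by (F3), the subspace $V_\B$ is special, and $\delta(V_\B)\geqslant m-4$ by Lemma \ref{lower} and \eqref{E}.

Suppose that $P$ is almost Pogorelov and $m\geqslant8$. By Lemmas \ref{U} and \ref{special} every special subspace is $V_\B$ for a $4$-belt $\B$. This belt is trivial, so $\delta(V_\B)=m-5$ by Lemma \ref{upper} and \eqref{E}.

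The last claim follows, since $m$ and flagness are determined by the ring (Proposition \ref{flag}).
\end{proof}

The passage to ideal polytopes is the count of vertices from \cite{E20}.

\begin{corollary}\label{ideal}
An almost Pogorelov polytope is ideal if and only if $2\dim(H^3\cdot H^3)=m-2$. Consequently, being ideal almost Pogorelov is a $B$-rigid property.
\end{corollary}
\begin{proof}
The number $n=\dim(H^3\cdot H^3)$ is the number of $4$-belts. The cube ($m=6$, $n=3$) and the pentagonal prism ($m=7$) are not ideal, and the equality fails for them. Let $P$ be any other almost Pogorelov polytope. By (F1) and (F2) it has exactly $n$ quadrangles. If two of them met, they would share an edge. The two faces at the ends of this edge would give a diagonal of both belts around the quadrangles, contrary to Lemma \ref{U}. So the quadrangles are disjoint and contain $4n$ of the $2m-4$ vertices of $P$.
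\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The field $\mathbb Q$ played no special role. The same proof gives Theorem \ref{main} for an isomorphism of graded cohomology algebras over any field.
\end{remark}

\section{Characterization by ranks}\label{Ranksec}
The statement in \cite{E20} involves the ranks of several groups built from $H^*(\ZZ_P,\mathbb Z)$. This ring has no torsion, since every $K_\omega$ is a subcomplex of the $2$-sphere, so we may keep rational coefficients. Let $\boldsymbol{B}_k$ be the span of the classes $\widetilde\B$ of all $k$-belts. Its rank is the number of $k$-belts. Put
$$
A_3=\{x\in H^3\colon x\cdot H^3=0\},\qquad \boldsymbol{H}_3=H^3/A_3,\qquad I_7=H^3\cdot H^4.
$$
As in \cite{FW15,FMW15}, we distinguish $5$-belts by the number of their divisors of degree $3$.

\begin{lemma}\label{five}
Let $P$ be a simple $3$-polytope.
\begin{enumerate}
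\item If the $\omega$-part of $I_7$ is nonzero, then $\omega$ contains a $4$-belt or is a $5$-belt.
\item $\boldsymbol{B}_5$ is the intersection of the spaces $V\cdot H^4$ over all subspaces $V\subset H^3$ of codimension at most $2$. In particular, $\boldsymbol{B}_5\subset I_7$, and $\rk\boldsymbol{B}_5$ is determined by the graded ring.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\omega=\sigma\sqcup\tau$, where $\sigma=\{a,c\}$ and $\widetilde\sigma\cdot\widetilde H^0(K_\tau)\ne0$. The classes of the components of $K_\tau$ sum to zero, so at least two of them have a nonzero product with $\widetilde\sigma$. Each of these two components contains a neighbour of $a$ and a neighbour of $c$. Shortest paths from $a$ to $c$ through them together form a belt of length $4$ or $5$.

(2) Let $\B$ be a $5$-belt, and let $V$ have codimension at most $2$. There are five nonadjacent pairs in $\B$, so $V$ contains a nonzero element $x=\sum_{\sigma\subset\B}\lambda_\sigma\widetilde\sigma$. Write $\B=(a,t,c,r,s)$ so that $\lambda_{\{a,c\}}\ne0$. All the other pairs in $\B$ meet $\{t,r,s\}$, hence $x\cdot[t]_{\{t,r,s\}}=\pm\lambda_{\{a,c\}}\widetilde\B$. Thus $\boldsymbol{B}_5\subset V\cdot H^4$.

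Conversely, an element of the intersection lies in $I_7$, and in $V_\B\cdot H^4$ for every $4$-belt $\B$. By Lemma \ref{lower} its component in $H^1(K_\omega)$ is zero whenever $\omega$ contains a $4$-belt. By (1) it belongs to $\boldsymbol{B}_5$.
\end{proof}

\begin{corollary}[{\cite[Theorem 3.6 and Corollary 3.8]{E20}}]
For a flag simple $3$-polytope $P$ the pair of equalities
$$
2\rk\boldsymbol{B}_4=\rk\boldsymbol{H}_3,\qquad \rk I_7=\rk\boldsymbol{B}_5+(m-5)\rk\boldsymbol{B}_4
$$
is equivalent to $P\in\mathcal{P}_{aPog}\setminus\{I^3,M_5\times I\}$. Together with $2\rk\boldsymbol{B}_4=m-2$ it characterizes the ideal almost Pogorelov polytopes.
\end{corollary}
\begin{proof}
For a fixed $\tau\in N_2(P)$ the nonzero products $\widetilde\sigma\cdot\widetilde\tau$ are linearly independent. Hence $A_3$ is spanned by the classes of the pairs that are not diagonals of $4$-belts, and $\rk\boldsymbol{H}_3$ is the number of different diagonals. So the first equality is condition (U). It fails for the prisms $I^3$ and $M_5\times I$, whose two bases lie in several $4$-belts. By Lemma \ref{U} it holds for all other almost Pogorelov polytopes.

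Now assume (U). Lemmas \ref{five}, \ref{lower} and \ref{upper}(1) give
$$
\rk I_7=\rk\boldsymbol{B}_5+\sum_{\text{$4$-belts }\B}|E(\B)|.
$$
By \eqref{E} the second equality holds exactly when all $4$-belts are trivial. The last claim follows from Corollary \ref{ideal}.
\end{proof}

\end{document}
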